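\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathfrak X}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A short construction of spaces with few operators]
{A short construction of hereditarily indecomposable
$\mathscr L_\infty$-spaces with few but not very few operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

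\section{Introduction}

We give a self-contained proof of the following theorem of Tarbard
\cite{T}. All Banach spaces are real.

\begin{thm}\label{Main}
For each integer $k\ge2$ there are a separable $\mathscr L_\infty$-space
$\X_k$ and a bounded operator $S\colon\X_k\to\X_k$ such that:
\begin{enumerate}
\item $\X_k$ is hereditarily indecomposable (HI) and $\X_k^*$ is isomorphic
to $\ell_1$;
\item $S$ is not compact, $S^{k-1}\ne0$ and $S^k=0$;
\item no non-trivial linear combination of $I,S,\dots,S^{k-1}$ is compact;
\item $S$, and hence each $S^l$ with $l\ge1$, is strictly singular;
\item every bounded operator on $\X_k$ is a linear combination of
$I,S,\dots,S^{k-1}$ plus a compact operator.
\end{enumerate}
\end{thm}

The Calkin algebra $\mathcal L(\X_k)/\mathcal K(\X_k)$ is therefore
$A=\R[t]/(t^k)$, the algebra of upper triangular Toeplitz matrices of size
$k$. Every operator on $\X_k$ is scalar plus strictly singular, but $S$ is not
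scalar plus compact. This is how Tarbard answered Problem~10.7 of Argyros and
Haydon \cite{AH}.

The proof in \cite{T} obtains $S$ from a partially defined map on a
Bourgain--Delbaen index set, and uses a set-valued coding to accommodate that
map. It takes its norm estimates from \cite{AH}, and it builds dependent
sequences three times, for (5), (4) and (1). The present proof differs in
three ways.

First, the coordinates of our vectors lie in $A$, and $S$ is multiplication by
$t$. Its boundedness and nilpotence are immediate. The index set is $\N$, and
the coding is an explicit increasing function.

Secondly, one induction carried out in the space itself (Lemma~\ref{Halving})
replaces the auxiliary mixed Tsirelson space, the basic inequality and the
$\ell_1$-averages of \cite{AH}.

Thirdly, a dependent sequence is built only once, in Theorem~\ref{Local}. That
theorem concerns operators defined on the span of a single sequence, so it
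applies both to operators on $\X_k$ and to the projections of a supposed
decomposable subspace. This gives (5) and the HI property, and (4) follows
from the latter. We assume only textbook facts, such as the gliding hump
argument. In particular, no result of \cite{T} or \cite{AH} is used.

The general method is that of \cite{AH}, which combines the extension scheme
of Bourgain and Delbaen \cite{BD} with ideas of Maurey and Rosenthal
\cite{MR}, Schlumprecht \cite{S}, and Gowers and Maurey \cite{GM}.
Lemma~\ref{BD} is the Bourgain--Delbaen estimate. The evaluation analysis, the
splitting by weights in Proposition~\ref{RISTest} and the comparison of two
coded chains are adapted from \cite{AH}, and the counting in
Lemma~\ref{Halving} is the kind used for averages in mixed Tsirelson spaces.
Real HI spaces carrying an action of $\mathbb C$ or $\mathbb H$ were
constructed by Ferenczi \cite{F}, and vector-valued Bourgain--Delbaen sums by
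Zisimopoulou \cite{Z}. The closest later work is that of Liu and Shen
\cite{LS}, who realize a large class of algebras, including all
finite-dimensional unital ones, as Calkin algebras. They already use
module-valued coordinates, a schedule of finite requirements, and test vectors
that play the role of our $w_j$. Their argument goes through a basic
inequality, and their realization theorem does not assert the HI property.

\section{The Basic Construction}

Put
\[
m_j=2^{2^j},\qquad n_1=4,\qquad
n_j=m_j^2\,(m_{j-1}n_{j-1})^{2^{j+1}+2}\quad(j\ge2),\qquad \sigma(p)=2n_p .
\]
Thus $m_1=4$, $m_{j+1}=m_j^2$, and $n_j\ge8m_j^2$ for $j\ge2$. The coding
function $\sigma\colon\N\to\N$ is strictly increasing and even-valued, with
$\sigma(p)>p$ and $m_{\sigma(p)}\ge5n_p^2$.

For $a=\sum_{l<k}a_lt^l\in A$ write
\[
|a|=\max_l|a_l|,\qquad |a|_1=\sum_l|a_l|,\qquad \lambda(a)=a_{k-1}.
\]
Then $|ca|\le|c|_1|a|$, and the pairing $\lambda(ca)=\sum_lc_la_{k-1-l}$
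identifies $(A,|\cdot|_1)$ isometrically with the dual of $(A,|\cdot|)$. An
element $a$ is invertible when $a_0\neq0$, so at least one of $a$ and $1-a$ is
always invertible.

Let $\ell_\infty(A)$ and $\ell_1(A)$ be the spaces of $A$-valued sequences
with norms $\|x\|=\sup_q|x(q)|$ and $\|b\|_1=\sum_q|b(q)|_1$. The $A$-valued
pairing $\langle b,x\rangle=\sum_qb(q)x(q)$ satisfies
\[
|\langle b,x\rangle|\le\|b\|_1\|x\|,\qquad
\langle b,ax\rangle=a\langle b,x\rangle\quad(a\in A).
\]
Let $B$ consist of the finitely supported elements of the unit ball of
$\ell_1(A)$ with rational coefficients. It is countable and dense in that
ball, and $\|x\|=\sup_{b\in B}\lambda\langle b,x\rangle$. We write $e_q^*$ for
the element of $B$ with $\langle e_q^*,x\rangle=x(q)$.

We now arrange the positive integers, which we call \emph{nodes}, into trees.
Each node $q$ receives a \emph{weight} $\wt q\in\N$ and an \emph{age}. (Our
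weight $j$ corresponds to weight $m_j^{-1}$ in \cite{T}.)

\begin{defn}\label{Nodes}
Fix a sequence in which every element of $\N\times B$ occurs infinitely often.
Suppose that the nodes below $q$ have been treated, and let $(p,b)$ be the
$q$th term of the sequence. We call $q$ a \emph{child of $p$ with label $b$}
if
\begin{enumerate}
\item[(i)] $p<q$, $\supp b\subseteq[1,q)$ and $\age p<n_{\wt p}$; and
\item[(ii)] either $\wt p$ is even, or $b=e_\eta^*$ for some $\eta$ with
$\wt\eta=\sigma(p)$.
\end{enumerate}
In that case $\wt q=\wt p$ and $\age q=\age p+1$. Otherwise $q$ is a
\emph{root}. The $j$th root is denoted by $\rho_j$ and has weight $j$ and age
$0$.
\end{defn}

The node $1$ is a root of odd weight, so every occurrence of the pair $(1,0)$
produces a root. Hence there is exactly one root $\rho_j\ge j$ of each weight
$j$. If $\age p<n_{\wt p}$ and $b\in B$ satisfies (ii), then $p$ has
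arbitrarily large children with label $b$. A node $q$ of weight $j$ and age
$g$ determines its \emph{chain} $\rho_j=p_0<p_1<\dots<p_g=q$, where $g\le n_j$
and $p_r$ is a child of $p_{r-1}$ with some label $b_r$.

Define $A$-linear maps $c_q^*\colon A^\N\to A$ and $P_n\colon A^\N\to A^\N$
$(n\ge0)$ by
\begin{align*}
c_q^*(x)&=\begin{cases}
0&\text{if $q$ is a root},\\
x(p)+m_{\wt q}^{-1}\langle b,x-P_px\rangle
 &\text{if $q$ is a child of $p$ with label $b$},
\end{cases}\\
(P_nx)(q)&=\begin{cases}x(q)&\text{if }q\le n,\\
c_q^*(P_nx)&\text{if }q>n.\end{cases}
\end{align*}
This is a simultaneous recursion on $q$, since $c_q^*(x)$ involves only
coordinates of $x$ and $P_px$ below $q$. Put $d_q^*(x)=x(q)-c_q^*(x)$. The map
$x\mapsto(d_q^*(x))_q$ is triangular with the identity on the diagonal, so it
is a change of coordinates on $A^\N$. In the new coordinates $P_n$ is
truncation to $[1,n]$. In particular $P_nP_p=P_{\min(n,p)}$.

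\begin{lem}\label{BD}
For all $x\in A^\N$ and $n\ge1$ we have $\|P_nx\|\le2\max_{r\le n}|x(r)|$.
\end{lem}

\begin{proof}
We bound the $q$th coordinate by induction on $q$, for all $n$ and $x$ at
once. Assume that the maximum is at most $1$, and put $y=P_nx$. Only the case
where $q>n$ is a child of some $p$ needs attention. If $p\ge n$, then $P_py=y$
and $|y(q)|=|y(p)|\le2$. If $p<n$, then $|y(p)|\le1$, and both $y$ and
$P_py=P_px$ are bounded by $2$ on $[1,q)$. Hence $|y(q)|\le1+4/m_1=2$.
\end{proof}

\begin{defn}
The space $\X_k$ is the closure of $\bigcup_nP_n(A^\N)$ in $\ell_\infty(A)$.
It is invariant under multiplication by $A$, and we set $Sx=tx$.
\end{defn}

Clearly $\|S\|\le1$ and $S^k=0$. Restriction to $[1,n]$ shows that $P_n(A^\N)$
is $2$-isomorphic to $\ell_\infty^{kn}$, so $\X_k$ is a separable
$\mathscr L_\infty$-space. The $P_n$ are the projections of a
finite-dimensional decomposition of $\X_k$. For an integer interval $I=(p,q]$
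put $P_I=P_q-P_p$. Since $d_q^*(x)=x(q)-(P_{q-1}x)(q)$, on $\X_k$ we have
\[
\|P_n\|\le2,\qquad \|P_I\|\le4,\qquad |d_q^*(x)|\le3\|x\|.
\]
The \emph{range} $\ran x$ is the smallest interval containing every $q$ with
$d_q^*(x)\ne0$. Note that $\ran ax\subseteq\ran x$ for $a\in A$. We use the
seminorms
\[
[x]_h=\sup\{|x(q)|:\wt q=h\},\qquad\text{so that}\qquad\|x\|=\sup_h\,[x]_h .
\]

Let $q$ have weight $j$, chain $p_0<\dots<p_g$ and labels $b_1,\dots,b_g$.
Unwinding the definition of $c_q^*$, and using $\supp b_r\subseteq[1,p_r)$,
gives the \emph{evaluation analysis}
\begin{equation}\label{Eval}
x(q)=\sum_{r=0}^gd_{p_r}^*(x)
 +m_j^{-1}\sum_{r=1}^g\langle b_r,P_{(p_{r-1},p_r)}x\rangle .
\end{equation}
In particular,
\begin{equation}\label{Gap}
x(q)=\begin{cases}
m_j^{-1}\langle b_r,x\rangle&\text{if }\ran x\subseteq(p_{r-1},p_r),\\
0&\text{if }\ran x\cap[p_0,p_g]=\emptyset .
\end{cases}
\end{equation}
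As $p_0\ge j$, it follows that $[x]_j=0$ whenever $\ran x\subseteq[1,j)$.

\begin{lem}\label{Even}
Let $E_1<E_2<\cdots$ be non-empty finite intervals, let $b_i\in B$ for
$i\in\N$, and let $j$ be even. There are a set $J\subseteq\N$ of size $n_j$
and a node $\eta$ of weight $j$ such that
$x(\eta)=m_j^{-1}\langle b_i,x\rangle$ whenever $i\in J$ and
$\ran x\subseteq E_i$.
\end{lem}

\begin{proof}
Put $p_0=\rho_j$. For $r=1,\dots,n_j$ choose $i_r$ with
$\min E_{i_r}>p_{r-1}$, and then a child $p_r>\max E_{i_r}$ of $p_{r-1}$ with
label $b_{i_r}$. Take $J=\{i_1,\dots,i_{n_j}\}$ and $\eta=p_{n_j}$, and apply
\eqref{Gap}.
\end{proof}

\begin{lem}\label{Missing}
If $x=P_nx$ and $x$ vanishes at all nodes of weight $h$ in $[1,n]$, then
$[x]_h\le3\|x\|/m_h$.
\end{lem}

\begin{proof}
We use induction on the nodes $q>n$ of weight $h$, at which $x(q)=c_q^*(x)$.
If $q$ is a root, then $x(q)=0$. Let $q$ be a child of $p$. If $p\ge n$, then
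$x(q)=x(p)$. If $p<n$, then $x(p)=0$ and
$|x(q)|\le\|x-P_px\|/m_h\le3\|x\|/m_h$.
\end{proof}

\section{Rapidly Increasing Sequences}

A finite or infinite sequence $(x_i)$ in $\X_k$ is a \emph{block sequence} if
$\ran x_i\subseteq(q_{i-1},q_i]$ for some integers $0\le q_0<q_1<\cdots$. Zero
terms are allowed. A \emph{block subspace} is the closed real span of an
infinite normalized block sequence. We write $x_J=\sum_{i\in J}x_i$.

Let $(x_i)$ be a block sequence in the unit ball. For each finite $J$ and each
$h$ there are disjoint, possibly empty, sets $J_1,\dots,J_{n_h}\subseteq J$
with
\begin{equation}\label{Split}
m_h[x_J]_h\le2m_hn_h+\sum_{r=1}^{n_h}\|x_{J_r}\| .
\end{equation}
Indeed, let $q$ have weight $h$. At most $n_h+1$ of the $x_i$ have ranges that
meet the chain of $q$, and each of these contributes at most $1$ to
$|x_J(q)|$. Group the others according to the gap $(p_{r-1},p_r)$ in which
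they lie, and apply \eqref{Gap}. Only finitely many families $(J_r)$ can
arise, so one of them works for the supremum over $q$.

All our upper estimates come from iterating \eqref{Split}.

\begin{lem}\label{Halving}
Let $j\ge2$ and $\theta\ge0$, and let $(x_i)_{i=1}^{n_j}$ be a block sequence
in the unit ball. Suppose that every $J\subseteq[1,n_j]$ satisfies
\begin{equation}\label{Hyp}
\|x_J\|\le\max\Big\{1+\theta|J|,\ \half\max_{h<j}m_h[x_J]_h\Big\}.
\end{equation}
Then, for every such $J$ and every $h<j$, both $\|x_J\|$ and $m_h[x_J]_h$ are
at most $(\theta+2m_j^{-2})n_j$.
\end{lem}

\begin{proof}
Put $L=m_{j-1}n_{j-1}$, so that $L\ge16$ and $n_{j-1}\le L/4$. We show by
induction on $d\ge0$ that
\[
\|x_J\|\le(\theta+2^{-d})|J|+L^{d+1}\qquad\text{for all }J.
\]
For $d=0$ this is the triangle inequality. If it holds for $d$, then
\eqref{Split} gives, for $h<j$,
\[
m_h[x_J]_h\le2L+(\theta+2^{-d})|J|+n_{j-1}L^{d+1}
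\le(\theta+2^{-d})|J|+L^{d+2}.
\]
Substituting this in \eqref{Hyp} proves the case $d+1$. Finally, take
$d=2^{j+1}$ in the two displayed estimates. Then $2^{-d}=m_j^{-2}$ and
$L^{d+2}=m_j^{-2}n_j$.
\end{proof}

\begin{defn}
A block sequence $(x_i)$ is a \emph{$C$-RIS} (rapidly increasing sequence) if
the integers $q_i$ can be chosen so that, for every $i$,
\[
\|x_i\|\le C\qquad\text{and}\qquad[x_i]_h\le C/m_h\quad(h\le q_{i-1}).
\]
A \emph{RIS} is an infinite sequence that is a $C$-RIS for some $C$.
\end{defn}

\begin{rem}\label{Interlace}
A subsequence of a $C$-RIS is a $C$-RIS. Given two infinite $C$-RIS, we may
\emph{interlace} them: choose terms from them alternately, so that the
interval $(q_{i-1},q_i]$ attached to each chosen term lies to the right of the
one attached to the preceding term. If the chosen terms are
$x_1,x_1',x_2,x_2',\dots$, then $(x_i+x_i')$ is a $2C$-RIS. At each step the
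new term may be taken as far out as we wish.
\end{rem}

\begin{prop}\label{Average}
Let $j\ge2$, let $(x_i)_{i=1}^{n_j}$ be a $1$-RIS, and put
$y=m_jn_j^{-1}\sum_{i=1}^{n_j}x_i$.
\begin{enumerate}
\item[(a)] We have $\|y\|\le2$ and $|d_q^*(y)|\le1/m_j$ for all $q$. For every
finite interval $I$ and every $h\ne j$ we have $[P_Iy]_h\le3/m_{\min(h,j)}$.
\item[(b)] If $\sum_i|x_i(q)|\le1$ for every node $q$ of weight $j$, then
$\|y\|\le3/m_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $[x_i]_h=0$ if $q_i<h$, and $[x_i]_h\le1/m_h$ if $h\le q_{i-1}$. At
most one index $i$ falls in neither case. Therefore
\begin{equation}\label{Large}
[x_J]_h\le1+|J|/m_h\qquad\text{for all $J$ and $h$}.
\end{equation}

(a) Using \eqref{Large} for $h\ge j$, and $\half m_h\ge1$ for $h<j$, we obtain
\eqref{Hyp} with $\theta=1/m_j$. Lemma~\ref{Halving} gives $\|y\|\le2$. It
also gives the case $h<j$ of
\[
m_jn_j^{-1}[x_J]_h\le2/m_{\min(h,j)}\qquad(h\ne j).
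\]
The case $h>j$ follows from \eqref{Large}, because $m_h\ge m_j^2$ and
$n_j\ge m_j^2$. Now $P_I\sum_ix_i$ is some $x_J$ plus at most two vectors of
norm at most $4$, and $8m_j/n_j\le1/m_j$. This proves the bound on $[P_Iy]_h$.
Since $d_q^*(x_i)\ne0$ for at most one $i$, we also have
$|d_q^*(y)|\le3m_j/n_j\le1/m_j$.

(b) Here $[x_J]_j\le1$ for all $J$. Using \eqref{Large} for $h>j$, we obtain
\eqref{Hyp} with $\theta=m_j^{-2}$, and Lemma~\ref{Halving} applies.
\end{proof}

\begin{lem}\label{ExistRIS}
Every block subspace contains a normalized RIS.
\end{lem}

\begin{proof}
Let $(y_i)$ be a normalized block sequence. It suffices to find, for each $N$,
a normalized finite linear combination $x$ of the $y_i$ with $\min\ran x>N$
and $[x]_h\le2/m_h$ for all $h\le N$. Suppose that this fails for some $N$.
After discarding finitely many $y_i$, every finite linear combination $x$
satisfies $\|x\|\le\half\max_{h\le N}m_h[x]_h$.

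Choose $b_i\in B$ with $\lambda\langle b_i,y_i\rangle\ge\half$, and an even
$j>N$. Lemma~\ref{Even} gives a set $J$ of size $n_j$ with
$\|y_J\|\ge n_j/(2m_j)$. Lemma~\ref{Halving}, applied to $(y_i)_{i\in J}$ with
$\theta=0$, gives $\|y_J\|\le2n_j/m_j^2$. These are incompatible, since
$m_j\ge16$.
\end{proof}

\begin{prop}\label{RISTest}
Let $T$ be a bounded operator from $\X_k$ to a Banach space. If $Tx_i\to0$ for
every RIS $(x_i)$, then $\|T-TP_n\|\to0$. In particular $T$ is compact.
\end{prop}

\begin{proof}
Otherwise there are $\ve>0$ and a block sequence $(x_i)$ in the unit ball,
with $\ran x_i\subseteq(q_{i-1},q_i]$ and $q_0\ge1$, such that
$\|Tx_i\|\ge\ve$ for all $i$. For $N\in\N$ let $\chi_N$ be the indicator
function of the set of nodes of weight at most $N$, and write
\[
x_i=y_i^N+z_i^N,\qquad y_i^N=P_{q_i}(\chi_Nx_i),\qquad
z_i^N=P_{q_i}\big((1-\chi_N)x_i\big).
\]
Like $x_i$, both summands vanish on $[1,q_{i-1}]$, so their ranges lie in
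$(q_{i-1},q_i]$. Their norms are at most $2$. By Lemma~\ref{Missing},
\[
[y_i^N]_h\le6/m_h\quad(h>N),\qquad[z_i^N]_h\le6/m_h\quad(h\le N).
\]
For fixed $N$, the sequence $(y_i^N)_i$ is thus a $6m_N$-RIS, and so
$Ty_i^N\to0$. Choose $0=i_0<i_1<\cdots$ recursively so that, with
$N_l=q_{i_{l-1}}$, we have $\|Ty_{i_l}^{N_l}\|<\ve/2$. Then
$(z_{i_l}^{N_l})_l$ is a $6$-RIS with $\|Tz_{i_l}^{N_l}\|>\ve/2$, a
contradiction.
\end{proof}

\begin{cor}\label{Dual}
Every RIS is weakly null, and $\X_k^*$ is isomorphic to $\ell_1$.
\end{cor}

\begin{proof}
Let $f\in\X_k^*$. If $f(x_i)\ge\ve>0$ for infinitely many terms of a $1$-RIS,
then Proposition~\ref{Average}(a) gives $\ve m_j\le2\|f\|$ for all $j\ge2$,
which is absurd. So every RIS is weakly null, and Proposition~\ref{RISTest}
shows that $\|f-fP_n\|\to0$. The functional $fP_n$ depends only on the first
$n$ coordinates, so it has the form $\lambda\langle b,\cdot\rangle$. Hence the
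map $b\mapsto\lambda\langle b,\cdot\rangle$ from $\ell_1(A)$ to $\X_k^*$ has
dense range. By Lemma~\ref{BD}, the norm of $\lambda\langle b,\cdot\rangle$
lies between $\half\|b\|_1$ and $\|b\|_1$. The map is therefore an
isomorphism, and $\ell_1(A)$ is isometric to $\ell_1$.
\end{proof}

\section{Operators on the Space $\X_k$}

We begin with a separation lemma, which is a matter of linear algebra in
$A\times\R$.

\begin{lem}\label{Separate}
Let $(u_i)$ and $(v_i)$ be bounded sequences in $\X_k$ such that
$\liminf_i\|v_i-au_i\|>0$ for every $a\in A$. Then there are $\delta>0$ and
$b_i\in B$ such that, along a subsequence,
\[
\langle b_i,u_i\rangle\to0\qquad\text{and}\qquad
\lambda\langle b_i,v_i\rangle\ge\delta .
\]
\end{lem}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\N$. The limits
$\lim_{\mathcal U}\big(\langle b_i,u_i\rangle,\lambda\langle b_i,v_i\rangle\big)$,
taken over all bounded sequences $(b_i)$ in $\ell_1(A)$, form a linear
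subspace $V$ of $A\times\R$. Suppose that $(0,1)\notin V$. Then $V$ is the
graph of a linear functional on a subspace of $A$, so there is $a\in A$ with
$s=\lambda(ac)$ for all $(c,s)\in V$. This says that
$\lim_{\mathcal U}\lambda\langle b_i,v_i-au_i\rangle=0$ for every bounded
$(b_i)$. Choosing $b_i\in B$ with
$\lambda\langle b_i,v_i-au_i\rangle\ge\half\|v_i-au_i\|$ contradicts the
hypothesis.

Thus some bounded sequence $(b_i)$ has limit $(0,1)$. Scale it into the unit
ball, move its $i$th term by at most $1/i$ into $B$, and pass to a
subsequence.
\end{proof}

The next theorem is the only place where the coding enters an estimate.

\begin{thm}\label{Local}
Let $(u_i)$ be a RIS, and let $T$ be a bounded operator from the closed real
span of $(u_i)$ into $\X_k$. Then $\liminf_i\|Tu_i-au_i\|=0$ for some
$a\in A$.
\end{thm}

\begin{proof}
Suppose not. We may assume that $(u_i)$ is a $1$-RIS. The sequence $(Tu_i)$ is
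weakly null by Corollary~\ref{Dual}. After passing to a subsequence, a gliding
hump argument gives non-empty finite intervals $E_1<E_2<\cdots$ and vectors
$v_i$ with
\[
\ran u_i\cup\ran v_i\subseteq E_i,\qquad\sum_i\|Tu_i-v_i\|\le1 .
\]
By Lemma~\ref{Separate} we may also assume that there are $\delta>0$ and
$b_i\in B$ with $\langle b_i,u_i\rangle\to0$ and
$\lambda\langle b_i,v_i\rangle\ge\delta$. Fix an odd $j\ge3$ with
\begin{equation}\label{Choice}
\delta m_j>1+9\|T\|,
\end{equation}
and discard finitely many terms so that $|\langle b_i,u_i\rangle|\le1/n_j$ for
all $i$.

\smallskip
\emph{The dependent sequence.} We build a chain
$\rho_j=p_0<p_1<\dots<p_{n_j}$. Given $p_{r-1}$, put $j_r=\sigma(p_{r-1})$.
Apply Lemma~\ref{Even}, with the even weight $j_r$, to those $E_i$ that lie to
the right of $p_{r-1}$. It gives a set $J_r$ of size $n_{j_r}$ and a node
$\eta_r$ of weight $j_r$ such that the vectors
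\[
y_r=m_{j_r}n_{j_r}^{-1}u_{J_r},\qquad z_r=m_{j_r}n_{j_r}^{-1}v_{J_r}
\]
satisfy
\begin{equation}\label{Exact}
|y_r(\eta_r)|\le1/n_j,\qquad\lambda(z_r(\eta_r))\ge\delta .
\end{equation}
Let $p_r$ be a child of $p_{r-1}$ with label $e_{\eta_r}^*$, chosen to the
right of every $E_i$ with $i\in J_r$. Then $y_r$ and $z_r$ have their ranges
in $(p_{r-1},p_r)$.

Put $y=\sum_ry_r$ and $z=\sum_rz_r$. The sets $J_r$ are disjoint and
$m_{j_r}\le n_{j_r}$, so $\|Ty-z\|\le1$. By \eqref{Gap} and \eqref{Exact},
\begin{equation}\label{Lower}
\|z\|\ge\lambda\big(z(p_{n_j})\big)\ge\delta n_j/m_j .
\end{equation}

\smallskip
\emph{The upper estimate.} Proposition~\ref{Average}(a) applies to each $y_r$,
with $j_r$ in place of $j$. Since $j_r>p_{r-1}$, it shows that $(y_r/3)$ is a
$1$-RIS. We claim that
\begin{equation}\label{Claim}
\sum_{r=1}^{n_j}|y_r(q)|\le3\qquad\text{for every node $q$ of weight $j$}.
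\end{equation}
Let $p_0'<\dots<p_g'$ be the chain of $q$. As $j$ is odd, its labels are of
the form $e^*_{\eta_l'}$ with $\wt\eta_l'=\sigma(p_{l-1}')$. Both chains start
at $\rho_j$. Let $s$ be the largest index with $p_s'=p_s$. The two chains and
their labels agree up to $s$, and no $p_r$ with $r>s$ belongs to the chain of
$q$. There are three cases.
\begin{itemize}
\item If $r\le s$, then $|y_r(q)|=|y_r(\eta_r)|/m_j\le1/n_j$, by \eqref{Gap}
and \eqref{Exact}.
\item If $r=s+1$, then $|y_r(q)|\le\|y_r\|\le2$.
\item If $r>s+1$, then $j_r=\sigma(p_{r-1})$ differs from every $\wt\eta_l'$,
because $\sigma$ is injective. All these weights are at least $\sigma(j)$,
because $\rho_j\ge j$. Hence \eqref{Eval} and Proposition~\ref{Average}(a)
give
\[
|y_r(q)|\le\frac{(n_j+1)+3n_j}{m_{\sigma(j)}}\le\frac1{n_j}.
\]
\end{itemize}
Summing over $r$ proves \eqref{Claim}. Proposition~\ref{Average}(b), applied
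to $(y_r/3)$, now yields $\|y\|\le9n_j/m_j^2$. Together with \eqref{Lower},
this gives
\[
\delta n_j/m_j\le1+\|T\|\,\|y\|\le(1+9\|T\|)\,n_j/m_j^2,
\]
contrary to \eqref{Choice}.
\end{proof}

The roots supply test vectors that determine the coefficient $a$. Let $w_j$ be
the image under $P_{\rho_j}$ of the sequence that equals $1$ at $\rho_j$ and
$0$ elsewhere. Then $\ran w_j=\{\rho_j\}$ and $\|w_j\|\le2$. By
Lemma~\ref{Missing}, $[w_j]_h\le6/m_h$ for $h\ne j$. Thus any subsequence
$(w_{j_i})$ with $j_{i+1}>\rho_{j_i}$ is a RIS. At a root we have
$x(\rho_j)=d_{\rho_j}^*(x)$, and therefore
\begin{equation}\label{Roots}
w_j(\rho_j)=1,\qquad w_l(\rho_j)=0\quad(l\ne j),\qquad
\lim_jx(\rho_j)=0\quad(x\in\X_k).
\end{equation}

\begin{thm}\label{Operators}
For every bounded operator $T$ on $\X_k$ there is exactly one $a\in A$ such
that $x\mapsto Tx-ax$ is compact.
\end{thm}

\begin{proof}
By \eqref{Roots}, $\|aw_j-aw_l\|\ge|a|$ for $j\ne l$. So multiplication by a
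non-zero $a$ is not compact, which proves uniqueness.

By Theorem~\ref{Local} there are $a\in A$ and an infinite set $M$ such that
$(w_j)_{j\in M}$ is a RIS along which $Tw_j-aw_j\to0$. Subtracting
multiplication by $a$, we may assume that $Tw_j\to0$ along $M$. We must show
that $T$ is compact. If it is not, Proposition~\ref{RISTest} gives a RIS
$(u_i)$ with $\inf_i\|Tu_i\|>0$.

Interlace $(u_i)$ with $(w_j)_{j\in M}$. After relabelling, we obtain a RIS
$(u_i+w_{j_i})$ with $u_i(\rho_{j_i})=0$. By \eqref{Roots} we can take each
$j_i$ so large that $|(Tu_i)(\rho_{j_i})|\le1/i$. Apply Theorem~\ref{Local} to
this RIS. Since $Tw_{j_i}\to0$, there is $c\in A$ such that
\[
Tu_i-cu_i-cw_{j_i}\to0
\]
along a subsequence. Evaluating at $\rho_{j_i}$ shows that $c=0$. But then
$Tu_i\to0$ along that subsequence, a contradiction.
\end{proof}

Multiplication by $\sum_la_lt^l$ is the operator $\sum_la_lS^l$. So
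Theorem~\ref{Operators}, together with $S^k=0$, proves parts (2), (3) and (5)
of Theorem~\ref{Main}.

\section{The HI Property and Strict Singularity of $S$}

\begin{prop}\label{HI}
The space $\X_k$ is hereditarily indecomposable.
\end{prop}

\begin{proof}
Suppose that two closed infinite-dimensional subspaces $Y$ and $Z$ form a
topological direct sum. By the usual perturbation argument we may take them to
be block subspaces. Lemma~\ref{ExistRIS} gives normalized RIS $(y_i)$ in $Y$
and $(z_i)$ in $Z$. Interlace them, and apply Theorem~\ref{Local} to the RIS
$(y_i+z_i)$ and the projection of $Y\oplus Z$ onto $Y$. For some $a\in A$ we
obtain
\[
(1-a)y_i-az_i\to0
\]
along a subsequence. Applying $P_{\max\ran y_i}$ shows that $(1-a)y_i\to0$,
and hence that $az_i\to0$. One of $a$ and $1-a$ is invertible, so $z_i\to0$ or
$y_i\to0$ along this subsequence. Both are impossible.
\end{proof}

\begin{cor}\label{SS}
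The operator $S$ is strictly singular.
\end{cor}

\begin{proof}
The kernel of $S$ is infinite-dimensional, as it contains the vectors
$t^{k-1}w_j$. Suppose that $\|Sy\|\ge\delta\|y\|$ on a closed
infinite-dimensional subspace $Y$, where $\delta>0$. Then
$\|y+z\|\ge\|S(y+z)\|\ge\delta\|y\|$ for all $y\in Y$ and $z\in\Ker S$. So $Y$
and $\Ker S$ form a topological direct sum, contrary to
Proposition~\ref{HI}.
\end{proof}

Corollary~\ref{Dual}, Proposition~\ref{HI} and Corollary~\ref{SS} give parts
(1) and (4). This completes the proof of Theorem~\ref{Main}.

\section{Concluding Remarks}

\subsection{The case $k=1$}
The argument also works when $k=1$, that is, when $A=\R$ and $S=0$. It then
proves the theorem of Argyros and Haydon \cite{AH}: there is an HI isomorphic
predual of $\ell_1$ on which every operator is scalar plus compact.

\subsection{Closed ideals of $\mathcal L(\X_k)$}
The description of the closed ideals given in \cite{T} holds for the present
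spaces as well. Since $\X_k$ has a finite-dimensional decomposition, every
non-zero closed ideal of $\mathcal L(\X_k)$ contains $\mathcal K(\X_k)$. By
Theorem~\ref{Operators}, such ideals correspond to the ideals $t^lA$ of $A$.
The non-zero proper closed ideals therefore form a chain with $k$ members,
namely
\[
\mathcal K(\X_k)+\operatorname{span}\{S^l,\dots,S^{k-1}\},\qquad1\le l\le k .
\]

\end{document}
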